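\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}

\begin{document}
\title{The largest index of an abelian quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shokurov's index conjecture predicts that the index of a log terminal singularity is bounded in terms of its dimension and its minimal log discrepancy. We find the optimal bound for abelian quotient singularities with integral minimal log discrepancy in every dimension $d\ge 11$: it equals $2u^2-u-1$, where $u+1$ is the $(d-1)$st Sylvester number. Allowing a boundary with standard coefficients, we find the optimal bound for every value of the denominator of the minimal log discrepancy. For arbitrary toric singularities and for arbitrary finite groups, we obtain bounds which are optimal up to a factor of order $d$ and of the order of Jordan's constant, respectively.
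\end{abstract}

\maketitle

A surface singularity whose minimal log discrepancy equals $1$ is a Du Val point, so its canonical divisor is Cartier. In dimension three the minimal log discrepancy still controls the \emph{index}, \emph{i.e.} the least positive integer $n$ for which $nK_X$ is Cartier. By Kawamata \cite{Km}, a terminal singular point of index $n$ has minimal log discrepancy $1+1/n$. By Kawakita \cite{Kk}, a canonical point of minimal log discrepancy $1$ has index at most $6$.

Shokurov conjectured that the index is always bounded in terms of the dimension and the minimal log discrepancy; see \cite{CH, NS1}. Nakamura and Shibata \cite{NS2} have recently found a counterexample which is not log terminal. Two classes of log terminal singularities are known to satisfy the conjecture in all dimensions: toric singularities, by Ambro \cite{Am1}, and quotient singularities, by Nakamura and Shibata \cite{NS1}. These results leave open the problem of finding the best bound. For the parallel problem on the index of Calabi--Yau varieties, Esser, Totaro and Wang \cite{ETW} have proposed a conjectural answer, doubly exponential in the dimension.

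In this paper we solve the problem for abelian groups in dimension at least $11$. By a \emph{quotient pair} we mean $X=\CC^d/G$, for a finite group $G\subset \GL_d(\CC)$, together with the branch divisor $B=\sum (1-1/m_i)B_i$. When $G$ contains no quasireflection, $B$ vanishes and we speak of a \emph{quotient singularity}. The index of $K_X+B$ and the minimal log discrepancy are always taken at the origin. For a positive integer $q$, set
\begin{equation}\label{eq:u}
u_1=q,\qquad u_{i+1}=u_i(u_i+1).
\end{equation}
For $q=1$ we get $1,2,6,42,1806,\dots$, and the numbers $u_i+1$ form Sylvester's sequence. We write $J_d$ for Jordan's constant: every finite subgroup of $\GL_d(\CC)$ has an abelian normal subgroup of index at most $J_d$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $d\ge 11$ and $q\ge 1$, and set $u=u_{d-1}$. Consider pairs of dimension $d$ whose minimal log discrepancy has denominator $q$.}
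\begin{enumerate}[(i)]
\item \emph{For $q=1$, the largest index of an abelian quotient singularity is
$$2u^2-u-1.$$
It is attained by a cyclic quotient singularity of minimal log discrepancy $1$.}
\item \emph{The largest index of an abelian quotient pair is $2u^2$ for $q=1$ and $2u^2-u$ for $q\ge 2$.}
\item \emph{The index of a log terminal toric pair with standard coefficients is at most $2du^2$. The index of an arbitrary quotient pair is at most $2J_du^2$.}
\end{enumerate}
\medskip

By Collins \cite{Co}, we have $J_d=(d+1)!$ for $d\ge 71$, which is negligible on the scale of $u$. For $q=1$ the sequence $u_i^{1/2^i}$ tends to $E=1.264\ldots$, and we get the following statement for all finite groups.

\medskip
\noindent\textbf{Corollary.} \emph{Let $I_d$ be the largest index of a $d$-dimensional quotient singularity of minimal log discrepancy $1$. Then $I_d^{1/2^d}$ tends to $E$.}
\medskip

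We do not determine the exact maximum in the two cases of part (iii). For $d\le 10$ we only prove the weaker bound of Corollary \ref{cor:toric}. Some restriction on $d$ is needed, because (ii) fails for $d=3$ (Remark \ref{rem:three}).

An abelian quotient pair amounts to a lattice $N\supseteq \ZZ^d$, and its minimal log discrepancy is the least sum of coordinates of a positive vector $x\in N$. A packing argument bounds the index by $q$ divided by the product of the $d-1$ largest coordinates of $x$. Products of this kind have been much studied for lattice simplices, and we use three ideas from that subject. The first is Hensley's method \cite{He} for moving an interior lattice point away from a face, developed by Lagarias and Ziegler \cite{LZ} and recast as product-sum inequalities by Averkov \cite{Av}. The second is to apply it to a point whose smallest coordinate is maximal, following Pikhurko \cite{Pi} and Averkov, Kr\"umpelmann and Nill \cite{AKN2}. The third is the solution of these inequalities by Izhboldin and Kurliandchik \cite{IK} and Soundararajan \cite{So}; see also Ambro \cite{Am2} for the sequences \eqref{eq:u}. For $q=1$, the number $2u^2$ is known as the largest normalised volume of a $(d-1)$-dimensional lattice simplex with exactly one interior lattice point \cite{AKN1}.

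The difficulty here is that many vectors may compute the minimal log discrepancy, and then the product-sum inequalities only hold approximately. We show that an index close to $2u^2$ forces the minimal vector to be unique. We then identify this vector and prove that $N$ comes from a lattice in the plane (Theorem \ref{thm:structure}). The three maxima in (i) and (ii) are read off from that plane lattice.

\medskip
\paragraph{\textbf{Structure of the paper.}}
In Section \ref{sect:lattices} we translate the problem into lattices, recall the inequalities attached to Sylvester's sequence and construct the extremal singularities. In Section \ref{sect:index} we bound the index, classify the abelian quotients whose index is close to the bound, and deduce the theorem.

\section{Singularities and lattices}\label{sect:lattices}

We work over $\CC$ in dimension $d\ge 3$. We always write $n$ for the index and $a=p/q$, in lowest terms, for the minimal log discrepancy. A vector is \emph{positive} if all its entries are strictly positive.

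\subsection{The index and the minimal log discrepancy}

\subsubsection{Quotient pairs}
Write the eigenvalues of $g\in G$ as $\exp(2\pi i x_j)$ with $0<x_j\le 1$, and set $\age^+(g)=\sum x_j$. This is the usual age plus the dimension of the fixed space. We have the standard formulae (see \cite{Re, Bo, NS1})
\begin{equation}\label{eq:age}
a=\min_{g\in G}\age^+(g),\qquad n=\#\det(G).
\end{equation}

\subsubsection{Toric pairs}
By a \emph{toric pair} we mean an affine toric variety $X$ with a fixed point, together with an invariant boundary $B=\sum(1-1/m_i)B_i$, where the $m_i$ are positive integers and $K_X+B$ is $\QQ$-Cartier. Let $N$ be its lattice and $\sigma$ its cone, and let $v_1,\dots,v_k$ be the primitive generators of the rays multiplied by $m_1,\dots,m_k$. There is a linear form $\ell$ with $\ell(v_i)=1$ for all $i$. At the fixed point we have
$$a=\min\{\ell(v)\mid v\in N\cap \operatorname{int}\sigma\},\qquad \ell(N)=\tfrac1n\ZZ.$$
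In particular $q$ divides $n$, and
$$N_1=\{v\in N\mid q\,\ell(v)\in \ZZ\}$$
has index $n/q$ in $N$.

Abelian quotient pairs are the toric pairs with $k=d$. In this case we use $v_1,\dots,v_d$ as a basis. Then $N\supseteq \ZZ^d$, the group is $G=N/\ZZ^d$, and $\ell$ is the sum of the coordinates. Quasireflections correspond to nonintegral points of $N$ on the coordinate axes.

\subsubsection{Plane lattices}
We equip $\RR^2$ with the supremum norm $\|\cdot\|$. We use the following classical results of Minkowski; see \cite{Ca}.

\begin{fact}\label{fact:plane}
Let $\Lambda\subset\RR^2$ be a lattice of covolume $c$ with successive minima $\mu_1\le\mu_2$. Then $\mu_1\mu_2\le c$, and $\Lambda$ has a basis whose vectors have norms $\mu_1$ and $\mu_2$. If $\mu_1^2=c$, then $\Lambda$ contains $(\mu_1,0)$ or $(0,\mu_1)$.
\end{fact}

\subsection{Sylvester's sequence}
With the notation \eqref{eq:u}, set $\eps_i=1/(u_i+1)$. By induction we have
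\begin{equation}\label{eq:sylvester}
\frac1q-\sum_{i\le t}\eps_i=\frac1{u_{t+1}},\qquad \prod_{i\le t}\eps_i=\frac q{u_{t+1}}.
\end{equation}

\begin{definition}
A sequence of real numbers $z_1\ge\dots\ge z_s\ge0$ is \emph{admissible} if
$$z_1\cdots z_t\le q\,(a-z_1-\dots-z_t)\qquad\text{for } 1\le t\le s.$$
\end{definition}

The next lemma goes back to \cite{IK}. The proof is that of \cite{So}.

\begin{lemma}\label{lem:IK}
An admissible sequence satisfies $a-\sum z_i\ge p/u_{s+1}$. If $p=1$ and equality holds, then $z_i=\eps_i$ for all $i$.
\end{lemma}

\begin{proof}
After dividing $a$ and the $z_i$ by $p$ we may assume $p=1$. We argue by induction on $s$, the case $s=0$ being trivial. Suppose $\sum_{i\le s}z_i\ge\sum_{i\le s}\eps_i$. Then $z_s>0$ by induction, and $z_1\cdots z_s\le\eps_1\cdots\eps_s$ by \eqref{eq:sylvester}. Let $j$ be the largest index with $z_j\cdots z_s\le \eps_j\cdots\eps_s$. Its maximality gives $z_j\cdots z_t\le\eps_j\cdots\eps_t$ for $j\le t\le s$. Since the $z_i$ are nonincreasing, summation by parts yields
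$$\sum_{i=j}^s(\eps_i-z_i)\ge\sum_{i=j}^s z_i\log\frac{\eps_i}{z_i}\ge0.$$
The first inequality is strict unless $z_i=\eps_i$ for all $i\ge j$. We conclude by applying the induction hypothesis to $z_1,\dots,z_{j-1}$.
\end{proof}

\begin{corollary}\label{cor:product}
For an admissible sequence set $S=a-\sum z_i$ and $P=\prod z_i$. If $S\le z_s$, then
$$\frac{SP}{q+P}\ge\frac p{u_{s+2}}.$$
\end{corollary}

\begin{proof}
The sequence remains admissible when we append $z_{s+1}=qS/(q+P)$. Apply Lemma \ref{lem:IK}.
\end{proof}

\subsection{Singularities of large index}\label{subsect:examples}

\subsubsection{The lattices $N(\Lambda)$}
Recall that $u=u_{d-1}$. Set
$$x^\circ=\Bigl(\eps_1,\dots,\eps_{d-2},\frac1{2u},\frac1{2u}\Bigr),$$
so that $\ell(x^\circ)=1/q$. Define $\pr\colon\RR^d\to\RR^2$ by
$$\pr(y)=\Bigl(y_{d-1}+\frac h2,\ y_d+\frac h2\Bigr),\qquad h=y_1+\dots+y_{d-2}.$$
This map preserves the sum of the coordinates, which we also denote by $\ell$ on $\RR^2$. Consider
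$$\Lambda_1=\ZZ\Bigl(\frac1{2q},\frac1{2q}\Bigr)+\ZZ\Bigl(\frac12,-\frac12\Bigr)\supset\ZZ^2.$$
To a plane lattice $\Lambda\supseteq\Lambda_1$ we attach the lattice
$$N(\Lambda)=\{y\in\RR^d\mid \pr(y)\in\Lambda,\ \ y_i\in\eps_i\ZZ\text{ for }i\le d-2\}.$$
It contains $\ZZ^d$ and $x^\circ$, and its covolume is $q/u$ times that of $\Lambda$.

\begin{lemma}\label{lem:construction}
Assume that every nonzero vector of $\Lambda$ has norm at least $1/2u$. Then $N(\Lambda)$ has minimal log discrepancy $1/q$, and its index is given by $\ell(\Lambda)=\frac1n\ZZ$.
\end{lemma}

\begin{proof}
Suppose that $y\in N(\Lambda)$ is positive and $\ell(y)<1/q$. Since $\eps_i\ge1/u$, equation \eqref{eq:sylvester} forces $y_i=\eps_i$ for $i\le d-2$. Then both coordinates of $\pr(y-x^\circ)\in\Lambda$ exceed $-1/2u$, and their sum is negative. This is a nonzero vector of norm less than $1/2u$, a contradiction. The second claim holds because $\pr$ maps $N(\Lambda)$ onto $\Lambda$.
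\end{proof}

\subsubsection{Three examples}
We write $L=2u$. In each example we give a sublattice $M\subset\ZZ^2$ of even index $r$ with $\ell(M)=2\ZZ$, whose nonzero vectors have norm at least $r/L$. We set $\Lambda=\frac1rM$, which contains $\ZZ^2$. As soon as $\Lambda$ contains $(\frac1{2q},\frac1{2q})$, Lemma \ref{lem:construction} applies and the index is $r/2$.

\begin{example}\label{exa:A}
Let $q=1$ and $M=\langle(L,0),(2,L)\rangle$, so that $r=L^2$. Nonzero vectors of $M$ have norm at least $L$. We have $(r/2,r/2)=(u-1)(L,0)+u(2,L)$. The index is $2u^2$.
\end{example}

\begin{example}\label{exa:B}
Let $q$ be arbitrary and $M=\langle(L,0),(L-1,L-1)\rangle$, so that $r=L^2-L$. Nonzero vectors of $M$ have norm at least $L-1$. The lattice $\Lambda$ contains $(1/L,1/L)$, and $q$ divides $u$. The index is $2u^2-u$.
\end{example}

\begin{example}\label{exa:C}
Let $q=1$ and $M=\langle(1,L-1),(L-1,3-L)\rangle$, so that $r=L^2-L-2$. Consider a nonzero integral combination of the two generators. If the coefficients have the same sign, its first coordinate is at least $L-1$ in absolute value. If they have opposite signs, the same holds for its second coordinate. Hence all nonzero vectors have norm at least $L-1$. The group $\Lambda/\ZZ^2$ is generated by $\frac1r(1,L-1)$ and contains $(\frac12,\frac12)$. The index is $n=2u^2-u-1$.

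The group $G=N(\Lambda)/\ZZ^d$ has order $2un$, and $n$ is prime to $2u$. Since $x^\circ$ has order $2u$ and $\det(G)$ has order $n$, the group is cyclic. It contains no quasireflection along the last two axes, because $L-1$ is prime to $r$. A quasireflection of prime order $l$ along another axis would give $l\mid u$ and $(\frac1{2l},\frac1{2l})\in\Lambda$. This is impossible, because $2l$ does not divide $r=2n$.
\end{example}

\begin{remark}[dimension three]\label{rem:three}
Let $N$ be spanned by $(\frac13,0,0)$, $(\frac19,\frac13,0)$ and $(\frac13,\frac13,\frac13)$. A positive vector $y\in N$ with $\ell(y)\le1$ has $y_2=y_3=\frac13$, hence $y_1=\frac13$. So $a=1$ and $n=9$, whereas $2u_2^2=8$.
\end{remark}

\begin{remark}[canonical singularities]
Adding one dimension makes the above examples canonical. Let $N\supseteq\ZZ^d$ have minimal log discrepancy $1$, attained at $x$, and set
$$\widetilde N=\{(y-tx,\,t)\mid y\in N,\ 2t-\ell(y)\in\ZZ\}\supseteq\ZZ^{d+1}.$$
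The coordinates of $(y-tx,t)$ add up to $\ell(y)$, so the index is unchanged. Suppose that this vector is nonzero with nonnegative entries. If $t>0$ then $y$ is positive, and if $t=0$ then $\ell(y)$ is an integer. In both cases $\ell(y)\ge1$. Thus there is no quasireflection, and the singularity is canonical by the Reid--Tai criterion \cite{Re}. The vector $(x/2,1/2)$ shows that its minimal log discrepancy is $1$. By Example \ref{exa:A}, any analogue of Kawakita's bound in dimension $d\ge4$ is at least $2u_{d-2}^2$.
\end{remark}

\section{The bound on the index}\label{sect:index}

\subsection{A packing argument}
The following lemma is the link between the index and the vectors computing the minimal log discrepancy. In view of the nonsimplicial case, we allow $\ell$ to be any linear form which is integral on $\ZZ^d$.

\begin{lemma}\label{lem:packing}
Let $N\supseteq\ZZ^d$ be a lattice, and let $\ell$ be a linear form with $\ell(\ZZ^d)\subseteq\ZZ$ and $\ell(N)=\frac1n\ZZ$. Let $x\in N\cap(0,1]^d$ minimise $\ell$ among the positive vectors of $N$, and let $q$ be the denominator of $\ell(x)$. Set $H=N_1/\ZZ^d$ and $\Phi=x_1\cdots x_{d-1}$.
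\begin{enumerate}[\rm(i)]
\item We have $n\le q/\Phi$.
\item Assume $x_i\le\frac23$ for all $i$, and $x_{d-1}\le\frac12$. If $x_d\ne1/\#H$, then $n\le\frac23\,q/\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the torus $\RR^d/\ZZ^d$ consider $\Omega=H+\prod_i[0,x_i)$. Suppose that $\Omega$ meets $g+\Omega$ for some $g\in N/\ZZ^d$. Then $g$ is congruent modulo $H$ to a vector $y\in N$ with $|y_i|<x_i$ for all $i$. Both $x+y$ and $x-y$ are positive, so $\ell(y)=0$ and $g\in H$. Therefore $\Omega$ has $n/q$ disjoint translates, and $\vol\Omega\le q/n$.

Set $W=\{h\in H\mid h_d\in[0,x_d)\}$. Since $x$ lies in $H$, the elements of $H$ whose last coordinate falls in any given half-open arc of length $x_d$ form a translate of $W$. Hence every slice of $\Omega$ on which the last coordinate is constant is a translate of
$$\Sigma=\bigcup_{h\in W}\Bigl((h_1,\dots,h_{d-1})+\prod_{i<d}[0,x_i)\Bigr)\subseteq\RR^{d-1}/\ZZ^{d-1}.$$
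We get $\vol\Omega=\vol\Sigma\ge\Phi$, which proves (i).

For (ii), we find $h\in W$ and $i<d$ such that $h_i$ is at distance at least $x_i/2$ from $\ZZ$. Suppose first that the last coordinate is not injective on $H$. Its kernel lies in $W$, and it contains an element with some coordinate at distance at least $1/3$ from $\ZZ$. Suppose now that it is injective. Let $h\in H$ have $h_d=1/\#H<x_d$. Then $h$ and $x-h$ both lie in $W$, and one of them is suitable for $i=d-1$.

An arc of length $x_i\le2/3$ and its translate by $h_i$ overlap in measure at most $x_i/2$. Since $0\in W$, we get $\vol\Sigma\ge\frac32\Phi$.
\end{proof}

\subsection{Deep vectors}
Consider a toric pair, and a lattice point computing $a$. By Steinitz's theorem, this point lies in the interior of a cone spanned by at most $2d-2$ of the $v_i$. Passing to this cone changes neither $a$ nor $n$, so we assume $d\le k\le2d-2$.

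\begin{definition}
A \emph{minimal vector} is a positive vector $x\in\RR^k$ with $\sum x_iv_i\in N$ and $\sum x_i=a$. It is \emph{deep} if its smallest entry is as large as possible. A deep vector is \emph{ordered} if
$$x_1\ge\dots\ge x_d=\dots=x_k$$
and the vectors $v_1,\dots,v_{d-1}$, $v_d+\dots+v_k$ are linearly independent.
\end{definition}

The entries of a minimal vector are at most $1$, since otherwise we could subtract some $v_i$. Deep vectors exist by compactness. For $k=d$, every deep vector becomes ordered after renumbering.

\begin{lemma}\label{lem:ordered}
After renumbering the $v_i$, there is an ordered deep vector. Every ordered deep vector satisfies $n\le q/\Phi$, where $\Phi=x_1\cdots x_{d-1}$.
\end{lemma}

\begin{proof}
Let $y$ be deep, with smallest entry $\theta$. The point $\sum(y_i-\theta)v_i$ lies on a facet of $\sigma$, for otherwise we could increase $\theta$. It is therefore a nonnegative combination of $d-1$ independent generators of that facet. We write it as $\sum_{i<d}z_iv_i$ with $z_1\ge\dots\ge z_{d-1}$. Set $x_i=z_i+\theta$ for $i<d$ and $x_i=\theta$ for $i\ge d$. This vector is deep. It is ordered because $\sum v_i$ lies in the interior of $\sigma$. The bound is Lemma \ref{lem:packing}(i) in the basis $v_1,\dots,v_{d-1}$, $v_d+\dots+v_k$.
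\end{proof}

\subsubsection{Product-sum inequalities}
We use Hensley's method \cite{He, Av, AKN2} in the following form.

\begin{lemma}\label{lem:hensley}
Let $x$ be a minimal vector, let $I$ be a nonempty proper subset of $\{1,\dots,k\}$, and let $0\le\theta<\min_{i\in I}x_i$. Assume
$$\prod_{i\in I}(x_i-\theta)>q\sum_{j\notin I}x_j.$$
Then there is a minimal vector $y$ with $y_i>\theta$ for $i\in I$ and $y_j\ge2x_j$ for $j\notin I$.
\end{lemma}

\begin{proof}
Consider the vectors $(c_i)\in\ZZ^I$ whose sum is divisible by $p$, and set $c=a^{-1}\sum c_i\in\ZZ$. The determinant of the linear map $(c_i)\mapsto(cx_i-c_i)$ has absolute value $a^{-1}\sum_{j\notin I}x_j$. Hence these vectors map onto a lattice of covolume $q\sum_{j\notin I}x_j$. By Minkowski's theorem, there is a nonzero $(c_i)$ with $|cx_i-c_i|<x_i-\theta$ for all $i\in I$. We have $c\ne0$ because $x_i\le1$, and we may assume $c>0$. Set $y_i=(c+1)x_i-c_i$ for $i\in I$ and $y_j=(c+1)x_j$ for $j\notin I$.
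\end{proof}

Let $x$ be an ordered deep vector, and set $\theta=x_d$ and $z_i=x_i-\theta$. By Lemma \ref{lem:hensley}, every nonempty $I\subseteq\{1,\dots,d-1\}$ satisfies
\begin{equation}\label{eq:PS}
\prod_{i\in I}z_i\le q\sum_{j\notin I}x_j\le q\Bigl(a-\sum_{i\in I}z_i\Bigr).
\end{equation}
Thus $z_1,\dots,z_{d-1}$ is admissible. Since $a-\sum_{i<t}z_i\le kx_t$, Lemma \ref{lem:IK} gives
\begin{equation}\label{eq:lower}
x_t\ge\frac1{ku_t}\qquad(1\le t\le d).
\end{equation}

\subsubsection{The main estimate}
We have $u_7>10^{13}>11^{11}$. By induction on $d$ we get
\begin{equation}\label{eq:large}
u_{d-4}\ge d^d\qquad\text{and}\qquad u_{d-3}\ge d^{2d}\ge1000\,(2d)^d\qquad\text{for }d\ge11.
\end{equation}

\begin{proposition}\label{pro:estimate}
Let $d\ge11$ and $n\ge u_d$, and let $x$ be an ordered deep vector. Set $R=x_{d-1}+\dots+x_k$. Then
\begin{equation}\label{eq:separation}
kx_{t+1}\le\frac{k^d}{u_t}\,x_t\qquad(1\le t\le d-2)
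\end{equation}
and
\begin{equation}\label{eq:estimate}
\frac q\Phi\le1.005\,\frac{u^2}{p^2}\cdot\frac R{x_{d-1}}.
\end{equation}
If $p=1$ and two of the entries $x_1,\dots,x_{d-3}$ coincide, then the right hand side of \eqref{eq:estimate} can be multiplied by $(24/25)^2$.
\end{proposition}

\begin{proof}
We have $\Phi\le q/u_d$ by Lemma \ref{lem:ordered}, and $u_1\cdots u_{d-1}\le u_d/q$ by \eqref{eq:sylvester}. So the product of the numbers $u_tx_t$, for $t<d$, is at most $1$. Each of them is at least $1/k$ by \eqref{eq:lower}, hence at most $k^{d-2}$. Together with $u_{t+1}\ge u_t^2$, this gives \eqref{eq:separation}. In particular, by \eqref{eq:large},
\begin{equation}\label{eq:thousand}
kx_{d-2}\le x_{d-3}/1000,\qquad kx_{d-1}\le x_{d-2}/1000.
\end{equation}

Set $S=a-\sum_{i\le d-3}z_i$ and $P=z_1\cdots z_{d-3}$. We have $S\le x_{d-2}+kx_{d-1}$, so \eqref{eq:thousand} gives $S\le1.002\,z_{d-2}$ and $S\le z_{d-3}/2$. Corollary \ref{cor:product} yields $SP\ge pq/u$. Therefore
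\begin{equation}\label{eq:Pi}
\Pi:=z_1\cdots z_{d-2}\ge\frac{pq}{1.002\,u}.
\end{equation}
By \eqref{eq:PS} we have $R\ge\Pi/q$. Hence $\Phi\ge\Pi x_{d-1}\ge\Pi^2x_{d-1}/(qR)$, and \eqref{eq:estimate} follows.

Now assume $p=1$ and $z_i=z_j=z$ with $i<j\le d-3$. Replace $z_i$ by $6z/5$ and $z_j$ by $4z/5$. We claim that the inequalities
$$\frac1q\prod_{l\in I}z_l+\sum_{l\in I}z_l\le\frac1q,\qquad\varnothing\ne I\subseteq\{1,\dots,d-3\},$$
survive. Only the case $i\in I$, $j\notin I$ needs checking. Set $c=\frac1q\prod_{l\in I\setminus\{i\}}z_l$. If $c\le1/2$, then $\frac65z(1+c)\le2z$, and the claim follows from the original inequality for $I\cup\{j\}$. If $c>1/2$, then $q=1$ and $I=\{i\}$, because all the original $z_l$ are at most $1/2$. In this case $z^2+2z\le1$, which gives $\frac{12}5z\le1$ as required.

Once sorted, the new sequence is admissible. It has the same $S$, its terms are at least $S$, and its product is $\frac{24}{25}P$. By Corollary \ref{cor:product}, the bound \eqref{eq:Pi} improves by the factor $25/24$.
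\end{proof}

\begin{corollary}\label{cor:toric}
Every toric pair satisfies $n\le(2d)^{d-1}u_d$. For $d\ge11$ it satisfies $n\le2du^2$.
\end{corollary}

\begin{proof}
The first bound follows from Lemma \ref{lem:ordered} and \eqref{eq:lower}. For the second, we may assume $n\ge u_d=u^2+u$. Then we apply \eqref{eq:estimate} with $R/x_{d-1}\le k-d+2\le d$.
\end{proof}

\subsection{Abelian quotients of nearly maximal index}
We now take $k=d$, so that minimal vectors are points of $N\supseteq\ZZ^d$.

\begin{theorem}\label{thm:structure}
Let $d\ge11$, and consider an abelian quotient pair of index
$$n>2u^2-\tfrac32u.$$
Then $a=1/q$ and, after a permutation of the coordinates, $N=N(\Lambda)$ for a lattice $\Lambda\supseteq\Lambda_1$ with the following properties:
\begin{enumerate}[\rm(a)]
\item $[\Lambda:\ZZ^2]=2n$;
\item every nonzero vector of $\Lambda$ has norm at least $1/2u$;
\item $\Lambda\cap\ker\ell=\ZZ(\frac12,-\frac12)$.
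\end{enumerate}
\end{theorem}

\begin{proof}
We have $n\ge1.99u^2\ge u_d$, so Proposition \ref{pro:estimate} applies to every deep vector after renumbering. Set $H=N_1/\ZZ^d$ and $m=\#H$.

\smallskip
\noindent\emph{Step 1: we have $p=1$, and the two smallest entries of every deep vector equal $1/m$.}
Let $x$ be deep and ordered. Here $R/x_{d-1}=1+x_d/x_{d-1}\le2$. From $n\le q/\Phi$ and \eqref{eq:estimate} we get $p=1$, $x_{d-1}<2x_d$ and $n>\frac23\,q/\Phi$. By \eqref{eq:PS} we have $z_1\le1/2$, and by \eqref{eq:thousand} we have $x_d\le x_{d-1}\le1/1000$. So Lemma \ref{lem:packing}(ii) applies and forces $x_d=1/m$. The entry $x_{d-1}$ is a multiple of $1/m$ smaller than $2/m$, so it equals $1/m$ too. Notice that $x$ generates $H$.

\smallskip
\noindent\emph{Step 2: the minimal vector is unique.}
Fix an ordered deep vector $x$, and suppose that $y\ne x$ is minimal. Since $y\in N_1$, its entries are positive multiples of $1/m$, so $y$ is deep. By Step 1 it generates $H$, and $y_i=y_j=1/m$ for some $i<j$. As $x$ is a multiple of $y$ in $H$, we get $x_i=x_j$. If $j\ge d-1$, then $x_j=y_j=1/m$, which forces $x=y$. So $j\le d-2$, and in fact $j\le d-3$ by \eqref{eq:thousand}. The last assertion of Proposition \ref{pro:estimate} gives
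$$n\le2.01\,(24/25)^2u^2<1.9\,u^2,$$
a contradiction.

By Lemma \ref{lem:hensley} with $\theta=0$, it follows that the sequence $x_1,\dots,x_{d-1}$ is itself admissible.

\smallskip
\noindent\emph{Step 3: we have $x=x^\circ$.}
For $t\le d-2$ set
$$\rho_t=\frac1{x_{t+1}+\dots+x_d},\qquad\pi_t=\frac q{x_1\cdots x_t},\qquad s_t=u_{t+1}-\rho_t.$$
Lemma \ref{lem:IK} says that $s_t\ge0$. Let $t$ be $d-3$ or $d-2$. By \eqref{eq:large} and \eqref{eq:separation} we have $1/\rho_{t-1}\le dx_t\le x_{t-1}$. So Corollary \ref{cor:product} gives $\rho_{t-1}(\pi_{t-1}+1)\le u_{t+1}$. By \eqref{eq:thousand} we also have $\rho_{t-1}/\rho_t\le1/1000$. Using $x_t=1/\rho_{t-1}-1/\rho_t$, we obtain
\begin{equation}\label{eq:pi}
\pi_t=\frac{\pi_{t-1}\rho_{t-1}}{1-\rho_{t-1}/\rho_t}
\le\frac{u_{t+1}-\rho_{t-1}}{1-\rho_{t-1}/\rho_t}
=\rho_t+\frac{s_t}{1-\rho_{t-1}/\rho_t}\le u_{t+1}+0.002\,s_t.
\end{equation}
Multiplying by $\rho_t=u_{t+1}-s_t$, we get
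\begin{equation}\label{eq:defect}
\pi_t\rho_t\le u_{t+1}^2-0.99\,u_{t+1}s_t\qquad(t=d-3,\ d-2).
\end{equation}
Since $\rho_{d-2}=m/2$, this yields
$$n\le q/\Phi=m\,\pi_{d-2}\le2u^2-0.99\,u\,(2u-m).$$
We know that $2u-m=2s_{d-2}\ge0$, so the hypothesis on $n$ leaves only $m=2u$ and $m=2u-1$.

Suppose that $m=2u-1$. Set $w=u_{d-2}$, so that $u=w(w+1)$. The number $w/\rho_{d-3}$ is at least $1$ and belongs to $\frac wm\ZZ$. It differs from $1$, because $w$ does not divide $m$. Hence it is at least $1+1/m=2u/m$. This gives
$$s_{d-3}\ge\frac w{2u},\qquad1-\frac{\rho_{d-3}}{\rho_{d-2}}\ge1-\frac wu=\frac{w^2}u.$$
By \eqref{eq:defect} we have $\pi_{d-3}\rho_{d-3}\le w^2(1-0.495/u)$. The first equality of \eqref{eq:pi} then gives $\pi_{d-2}\le u-0.495$. Therefore $n\le(2u-1)(u-0.495)<2u^2-\frac32u$, a contradiction.

So $m=2u$ and $s_{d-2}=0$. The equality case of Lemma \ref{lem:IK} gives $x=x^\circ$. The lattice $N_1=\ZZ x^\circ+\ZZ^d$ is contained in $N(\Lambda_1)$, and both have covolume $1/2u$. Hence
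\begin{equation}\label{eq:N1}
N_1=N(\Lambda_1).
\end{equation}

\smallskip
\noindent\emph{Step 4: the lattice $\Lambda=\pr(N)$ satisfies {\rm(a), (b)} and {\rm(c)}.}
The vectors of $N$ on which $\ell$ vanishes lie in $N_1$. This gives (c). It also gives $[\Lambda:\Lambda_1]=[N:N_1]=n/q$, and hence (a).

By \eqref{eq:N1}, the first $d-2$ coordinates identify $N\cap\ker\pr$ with $\prod_i\eps_i\ZZ$. We can therefore define characters
$$\chi_i\colon\Lambda\to\RR/\ZZ,\qquad\chi_i(\pr(y))=y_i/\eps_i\qquad(y\in N,\ i\le d-2).$$
Write $\{\chi_i(\lambda)\}$ for the representative in $[0,1)$. Any $\lambda\in\Lambda$ has a lift $y\in N$ with $y_i=\eps_i\{\chi_i(\lambda)\}$ for all $i\le d-2$. Let $h$ be the sum of these $d-2$ entries. The first $d-2$ entries of $x^\circ-y$ are positive, and the last two equal $\frac1{2u}+\frac h2-\lambda_j$ for $j=1,2$. If $\ell(\lambda)>0$, this vector cannot be positive. We conclude that
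\begin{equation}\label{eq:onesided}
2\|\lambda\|\ge\frac1u+\sum_{i\le d-2}\eps_i\{\chi_i(\lambda)\}\qquad\text{whenever }\ell(\lambda)>0.
\end{equation}
Together with (c), this proves (b).

\smallskip
\noindent\emph{Step 5: the characters $\chi_i$ are trivial.}
The lattice $\Lambda$ has covolume $1/2n$. By (b) and Fact \ref{fact:plane}, it has a basis $b_1,b_2$ with $\|b_j\|\le u/n$. By (c), we can choose the signs so that $\ell(b_j)>0$. The hypothesis on $n$ gives $2u/n\le1/u+1/u^2$. Hence \eqref{eq:onesided} implies
$$\{\chi_i(b_j)\}\le\frac1{\eps_iu^2}.$$
Let $f_i$ be the linear form on $\RR^2$ defined by $f_i(b_j)=\{\chi_i(b_j)\}$. It lifts $\chi_i$, which is trivial on $\Lambda_1\supset\ZZ^2$. So its two coefficients are integers. By Cramer's rule, their absolute value is at most
$$2n\cdot2\cdot\frac un\cdot\frac1{\eps_iu^2}=\frac4{\eps_iu}\le\frac4{u_{d-2}}<1.$$
Thus $f_i=0$ and $\chi_i$ is trivial. This shows $N\subseteq N(\Lambda)$. The two lattices have the same image and the same kernel under $\pr$, so they coincide.
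\end{proof}

\subsection{The optimal bounds}
We prove the theorem stated in the introduction. Examples \ref{exa:A}, \ref{exa:B} and \ref{exa:C} provide the lower bounds, so only the upper bounds remain.

\subsubsection{Abelian groups}
Consider an abelian quotient pair with $d\ge11$ and $n\ge2u^2-u$, and let $\Lambda$ be given by Theorem \ref{thm:structure}. By (a), the lattice $2n\Lambda$ is contained in $\ZZ^2$ and has covolume $2n$. Its first minimum $\mu$ is an integer. By (b) and Fact \ref{fact:plane} we have
$$n/u\le\mu,\qquad\mu^2\le2n.$$
This gives $n\le2u^2$. Moreover, if $n>2u^2-u$, then $\mu\ge2u$ and hence $n\ge2u^2$. Therefore
\begin{equation}\label{eq:twovalues}
n=2u^2-u\qquad\text{or}\qquad n=2u^2.
\end{equation}

If $n=2u^2$, the equality case of Fact \ref{fact:plane} shows that $\Lambda$ contains $(\frac1{2u},0)$, up to exchanging the two coordinates. Since $q$ divides $u$, it then contains
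$$\Bigl(\frac1q,0\Bigr)-\Bigl(\frac1{2q},\frac1{2q}\Bigr)=\Bigl(\frac1{2q},-\frac1{2q}\Bigr).$$
By (c) we get $q=1$. This proves part (ii).

For part (i), we take $q=1$ and show that $G$ contains a quasireflection. Since $3$ divides $u$, it divides both values in \eqref{eq:twovalues}. So $\Lambda/\ZZ^2$ has an element of order $3$. Up to sign, this element is one of
$$(\tfrac13,0),\qquad(0,\tfrac13),\qquad(\tfrac13,-\tfrac13),\qquad(\tfrac13,\tfrac13).$$
The first two give quasireflections along the last two axes, and the third is excluded by (c). In the fourth case, $\Lambda$ contains $(\frac12,\frac12)-(\frac13,\frac13)=(\frac16,\frac16)$. Since $\eps_2=1/3$, the lattice $N(\Lambda)$ then contains $(0,\frac13,0,\dots,0)$, which is again a quasireflection. Hence a group without quasireflections has $n\le2u^2-u-1$.

\subsubsection{Arbitrary groups}
The toric case of part (iii) is Corollary \ref{cor:toric}. For a finite group $G$, we reduce to the abelian case by means of Jordan's theorem, as in \cite{NS1}. Let $A$ be an abelian normal subgroup of index $J\le J_d$, and let $V\colon G\to A$ be the transfer. For $h\in G$ we have $V(h)=\prod_it_{s(i)}^{-1}ht_i$, where the $t_i$ are coset representatives and $ht_i\in t_{s(i)}A$. Hence $\det V(h)=(\det h)^J$. Replacing the $t_i$ by $t_i\gamma$, for $\gamma\in G$, does not change $V(h)$. This shows that $V(h)$ is central.

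Choose $h$ such that $\det h$ generates $\det(G)$, and choose $g\in G$ with $\age^+(g)=a$. The group generated by $g$ and $V(h)$ is abelian. By \eqref{eq:age}, its quotient pair has minimal log discrepancy $a$ and index at least $n/J$. Part (ii) now gives $n\le2J_du^2$.\qed

\end{document}
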